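\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem*{MainProblem}{Main Problem}
\newtheorem{Ex}{Example}
\newtheorem{Prob}{Problem}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ran}{\bR_{\mathrm{an}}}
\newcommand{\Rae}{\bR_{\mathrm{an,exp}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\begin{document}
\numberwithin{equation}{section}

\title[Subharmonic functions with finitely many gradients]
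{Subharmonic functions with finitely many gradients\\
and algebraic Cauchy transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the subharmonic functions in a domain of $\bR^n$ whose gradient is
almost everywhere that of one of finitely many real analytic functions $H_i$.
We assume neither non-degeneracy of the $H_i$ nor anything about the support of
the Riesz measure. On a compact set such a function is glued from a number of
functions $H_i+c$ that is bounded independently of the function. For harmonic
$H_i$ we give a necessary and sufficient condition for all these functions to
be locally maxima. We also show that a positive measure whose Cauchy transform
satisfies an algebraic equation of degree $d$ almost everywhere is supported on
at most $N(d)$ analytic arcs and points. In particular its support has zero
area, which answers a question of B.~Shapiro.
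\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s-1}

The maximum of finitely many harmonic functions is subharmonic, and at almost
every point its gradient is the gradient of one of them. Borcea and B\o gvad
\cite{BB} asked how far these two properties characterize such maxima. They
showed that in the plane they do so near points where the gradients are in
general position, provided that the Riesz measure has support of zero area.
The question comes from the asymptotics of zeros of polynomials. There a
positive measure arises as a weak limit, and often all one knows is that its
Cauchy transform solves an algebraic equation almost everywhere. In this paper
we treat the question in every dimension, at every point, and without any
hypothesis on the support.

\subsection{Subharmonic Functions with Finitely Many Gradients}\label{s-11}

Let $U\subset\bR^n$, $n\ge2$, be a domain and let $H=(H_1,\dots,H_r)$ be real
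analytic functions in $U$, no two of which differ by a constant.

\begin{Def}\label{d-1}
We denote by $\cS(U,H)$ the set of subharmonic functions $u\not\equiv-\infty$
in $U$ whose distributional gradient satisfies
\begin{equation}\label{eq-incl}
\na u(x)\in\{\na H_1(x),\dots,\na H_r(x)\}\quad\text{for a.e. }x\in U.
\end{equation}
For $p\in U$ we let $I(p)$ be the set of those $i$ for which
$\{\na u=\na H_i\}$ has positive measure in every neighborhood of $p$.
\end{Def}

Such a function has locally bounded gradient, so it is locally Lipschitz. The
sets $\{\na u=\na H_i\}$ are {\em a priori} only measurable.

The setting of \cite{BB} is the following special case. Let $U\subset\bC$ be
simply connected and let $\Phi$ be a measurable function which is a.e.\ equal
to one of the analytic functions $A_1,\dots,A_r$ and satisfies
$\pa_{\bar z}\Phi\ge0$. Then $\Phi=2\pa_zu$ with $u\in\cS(U,H)$ and
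$H_i=\Re\int A_i\,dz$; see the Appendix of \cite{BB}. That paper requires in
addition that the sets $\{\Phi=A_i\}$ be open up to null sets. This amounts to
saying that $\supp\Delta u$ has measure zero, and we call it the
{\em null-support hypothesis}.

\subsection{Pieces, Selections and Cells}\label{s-12}

A {\em piece} of $u$ is a function $H_i+c$, $c\in\bR$, that agrees with $u$ on
a non-empty open set. A {\em selection} from a finite set $\cG$ of functions
is a continuous function that agrees at each point with some member of $\cG$.
For an index $i$, a set $J$ of other indices and $c\in\bR^J$ we define the
{\em dominance cell}
$$
W_{i,J}(c)=\{x\in U\mid H_i(x)>H_j(x)+c_j\text{ for all }j\in J\}.
$$
The empty set counts as connected. A set $W$ is {\em connected at $p$} if
$W\cap B(p,\eps)$ is connected for all small $\eps>0$.

\begin{Ex}\label{ex-erase}
Let the $H_i$ be harmonic. Every function $\max_{i\in I}(H_i+c_i)$ belongs to
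$\cS(U,H)$. Other elements arise when some $W_{i,J}(c)$ has two distinct
components $W_1,W_2$. Put $m=\max_{j\in J}(H_j+c_j)$, and let $u=H_i$ in $W_1$
and $u=m$ elsewhere. This is a selection, and $u\ge m$ with equality on
$\pa W_1\cap U$. So $u$ has the sub-mean value property and
$u\in\cS(U,H)$. If $u$ were a maximum of functions $H_k+c_k'$, then $H_i$
would be one of them, since $u=H_i$ in $W_1$. But $u<H_i$ in $W_2$.
\end{Ex}

The word {\em definable} refers to an o-minimal structure on the real field.
The facts we use about this notion are listed as (O1)--(O4) in the Appendix.

\subsection{Main Problem and Results}\label{s-13}

\begin{MainProblem}
Describe $\cS(U,H)$. For harmonic $H_i$, decide when its elements are locally,
or globally, maxima of functions $H_i+c_i$.
\end{MainProblem}

The second sentence is the problem posed in \cite{BB}. Our first theorem gives
the description.

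\begin{Theorem}\label{th-1}
Let $H_1,\dots,H_r$ be real analytic in $U\subset\bR^n$.
\begin{itemize}
\item[(1)] For every compact $K\subset U$ there is a number $N$, depending only
on $K$ and $H$, such that every $u\in\cS(U,H)$ is on $K$ a selection from at
most $N$ functions $H_i+c$.
\item[(2)] Let $p\in U$ and normalize so that $u(p)=H_1(p)=\dots=H_r(p)=0$.
Then near $p$ the function $u$ is a selection from $\{H_i\mid i\in I(p)\}$.
The normalized subharmonic solutions of \eqref{eq-incl} defined near $p$ have
only finitely many germs at $p$.
\end{itemize}
\end{Theorem}

For harmonic $H_i$, Proposition~\ref{p-walls} below tells exactly which
selections are subharmonic and computes their Riesz measures. In particular the
null-support hypothesis always holds. The second theorem says that
Example~\ref{ex-erase} is the only obstruction to being a maximum.

\begin{Theorem}\label{th-2}
Let $H_1,\dots,H_r$ be harmonic in $U\subset\bR^n$.
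\begin{itemize}
\item[(1)] Let $H_1(p)=\dots=H_r(p)=0$. Every subharmonic solution of
\eqref{eq-incl} defined near $p$ satisfies
\begin{equation}\label{eq-max}
u=u(p)+\max_{i\in I(p)}H_i\quad\text{near }p
\end{equation}
if and only if every $W_{i,J}(0)$ is connected at $p$.
\item[(2)] Assume that $U$ and the $H_i$ are definable. Every $u\in\cS(U,H)$
has the form $\max_{i\in I}(H_i+c_i)$ in all of $U$ if and only if every
$W_{i,J}(c)$ is connected.
\end{itemize}
\end{Theorem}

Part (2) applies, for example, to harmonic polynomials in a semialgebraic
domain, and to a ball when the $H_i$ are harmonic near its closure. In these
cases it gives the global criterion asked for in \cite[Problem 2]{BB}. There
are also simple sufficient conditions involving only the gradients at $p$.

\begin{Cor}\label{c-1}
Let the $H_i$ be harmonic and vanish at $p$, and let $u\in\cS(U,H)$. Assume
that the points $\na H_i(p)$, $i\in I(p)$, are distinct, and let $K$ be their
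convex hull. Then \eqref{eq-max} holds in each of the following cases:
\begin{itemize}
\item[(i)] each of these points is a vertex or an interior point of $K$;
\item[(ii)] $n=2$ and $K$ is not a segment.
\end{itemize}
\end{Cor}

The main theorem of \cite{BB} is the case where $n=2$, the null-support
hypothesis holds and no three of the points are collinear. Since
plurisubharmonic functions are subharmonic, case (i) also gives the analogue in
several complex variables proposed in \cite[Problem 4]{BB}.

The bound in Theorem~\ref{th-1} is uniform in definable families. This lets us
pass to multivalued gradients with poles and branch points.

\begin{Theorem}\label{th-3}
Let $(X_s)$ be a semialgebraic family of subsets of $\bR^n\times\bR^n$ such
that, for each $s$, the fibre of $X_s$ over a.e.\ $x\in\bR^n$ is finite. The
subharmonic functions $u$ in $\bR^n$ which satisfy $(x,\na u(x))\in X_s$ a.e.\
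for some $s$ all belong to a single family definable in $\Rae$.
\end{Theorem}

Write $C_\mu(z)=\int(z-\zeta)^{-1}d\mu(\zeta)$ for the Cauchy transform of a
measure $\mu$ in $\bC$.

\begin{Cor}\label{c-2}
For each $d$ there is a number $N(d)$ with the following property. Let $\mu$ be
a finite positive Borel measure in $\bC$ such that
$$
P(z,C_\mu(z))=0\quad\text{for a.e. }z\in\bC,
$$
where $P(z,w)\not\equiv0$ is a polynomial of degree at most $d$. Then
$\supp\mu$ is a disjoint union of at most $N(d)$ points and open real analytic
arcs. Along each arc $\Re\,(w_+-w_-)\,dz=0$ and
$$
d\mu=\frac1{2\pi}|w_+-w_-|\,ds,
$$
where $w_\pm$ are the two roots of $P(z,\cdot)$ taken by $C_\mu$ on the two
sides. Atoms occur only at zeros of the leading coefficient of $P$ in $w$.
\end{Cor}

The subject starts with Bergkvist and Rullg\aa rd \cite{BR}, who treated
constant gradients in the plane. Equations $w^k=R(z)$ reduce locally to that
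case; see also \cite{MFR} for $k=2$. The closest earlier work is that of
Bj\"ork, Borcea and B\o gvad \cite{BBB}. For harmonic $H_i$ in the plane, and
under the null-support hypothesis, they prove that each individual $u$ has
finitely many pieces on a compact set (their Theorem~1), describe $u$ in
sectors around a point (Theorem~2.8) and analyse collinear gradients
(Theorem~2.10). Under that hypothesis Corollary~\ref{c-1}(ii) could also be
read off from their sector description. They further show that a compactly
supported measure as in Corollary~\ref{c-2} lives on a real analytic set of
dimension at most one, {\em provided that its support has zero area}
(Theorem~2).

Whether this proviso can be removed is stated as an open question by Shapiro
\cite{Sh}; see \S6 there. Corollary~\ref{c-2} removes it. Consequently the
criterion of \cite[\S6]{Sh} for the existence of a positive mother body in the
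sense of \cite{BS}, namely the vanishing of the minimal algebraic defect, holds
unconditionally. The other respects in which we go beyond \cite{BB,BBB} are the
arbitrary dimension, the admission of non-harmonic $H_i$, the uniformity of $N$
and $N(d)$, and the exact criteria of Theorem~\ref{th-2}.

\section{Derivatives of Selections}\label{s-2}

Let $\cG$ be a finite set of real analytic functions in $U$, and let $Z$ be the
null set where two distinct members agree. On each component of $U\setminus Z$
a selection $u$ from $\cG$ coincides with a single member, by connectedness. On
a compact segment two members agree either everywhere or at finitely many
points, so $u$ is locally Lipschitz. Its gradient is a.e.\ that of a member of
$\cG$. The following is the $n$-dimensional form of a description given in
\cite[\S2]{BB} and \cite[\S2]{BBB}.

\begin{Prop}\label{p-walls}
Let the members of $\cG$ be harmonic. There is a set $T\subset Z$, closed in
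$U$ and with Hausdorff measure $\cH^{n-1}(T)=0$, with the following property.
A selection $u$ from $\cG$ is subharmonic if and only if near each
$x\in U\setminus T$ either $u$ is a member of $\cG$, or $u=\max(g,h)$ with
$g,h\in\cG$, $g(x)=h(x)$ and $\na g(x)\ne\na h(x)$. In the latter case
$$
\Delta u=|\na g-\na h|\,\cH^{n-1}|_{\{g=h\}}\quad\text{near }x.
$$
The Riesz measure of a subharmonic selection does not charge $T$.
\end{Prop}

\begin{proof}
Let $T$ consist of the points of $Z$ near which $Z$ is not a $C^1$
hypersurface, and of the points where $g=h$ and $\na g=\na h$ for two distinct
members. Locally both sets are definable in $\Ran$. The first has dimension at
most $n-2$ by (O1) and (O2). So has the second, for otherwise the harmonic
function $g-h\not\equiv0$ would have zero Cauchy data on a piece of an analytic
hypersurface.

Near $x\in Z\setminus T$ the function $u$ equals members $g$ and $h$ on the two
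sides of $Z$. If they are distinct, then $g-h$ vanishes on $Z$ with non-zero
gradient, so $u$ is $\max(g,h)$ or $\min(g,h)$ near $x$. By Green's formula
these have Laplacians $\pm|\na g-\na h|\,\cH^{n-1}|_{\{g=h\}}$. Hence the stated
condition means that $u$ is subharmonic in $U\setminus T$.

Let $\phi\ge0$ be a test function. Since $\cH^{n-1}(T)=0$, there are smooth
$0\le\eta\le1$, equal to $1$ near $T\cap\supp\phi$, with arbitrarily small
$W^{1,1}$ norm. As $\na u$ is locally bounded,
$\langle\Delta u,\eta\phi\rangle$ is then arbitrarily small. So subharmonicity
extends across $T$, and $\Delta u(T)=0$.
\end{proof}

A function is {\em locally semiconvex} if near each point it becomes convex
after adding a multiple of $|x|^2$. We call $\xi$ a {\em subgradient} of $u$ at
$x$ if $u(y)\ge u(x)+\xi\cdot(y-x)-C|y-x|^2$ for some $C$ and all $y$ near $x$.
As for convex functions, every limit of gradients $\na u(x_\nu)$ with
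$x_\nu\to x$ is a subgradient at $x$. In particular
$\na u(x_\nu)\to\na u(x)$ if $u$ is differentiable at $x$.

\begin{Def}\label{d-2}
Let $D\subset\bR^n$ be open and $f_1,\dots,f_r\in C^2(D)$. A function $u$ in
$D$ is {\em admissible} for $(f_i)$ if it is locally semiconvex and
$\na u\in\{\na f_1,\dots,\na f_r\}$ a.e. Its pieces are the functions $f_i+c$
that agree with it on a non-empty open set.
\end{Def}

\begin{Lemma}\label{l-basic}
\begin{itemize}
\item[(i)] Let $u$ be locally semiconvex and $\na u\in\{V_1,\dots,V_r\}$ a.e.,
where the $V_i$ are continuous vector fields. If $u$ is differentiable at $x$,
then a.e.\ near $x$ one has $\na u\in\{V_i\mid V_i(x)=\na u(x)\}$.
\item[(ii)] If $u$ is admissible for $(f_i)$ and $\psi:D'\to D$ is a $C^2$ map
from an open subset of $\bR^k$, then $u\circ\psi$ is admissible for
$(f_i\circ\psi)$.
\item[(iii)] Let $u$ be admissible for $(f_i)$ on an open interval $I$, and let
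each $f_i'-f_j'$ be everywhere positive, everywhere negative or identically
zero. Then $I$ splits into $m\le r$ consecutive non-degenerate intervals on
which $u$ equals functions $\gamma_1,\dots,\gamma_m$ of the form $f_i+c$.
Moreover $\gamma_1'<\dots<\gamma_m'$ and $u=\max_l\gamma_l$ on $I$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) follows from the continuity at $x$ of $\na u$ and of the $V_i$.

For (ii), note that $u$ is locally a supremum of quadratic polynomials with
bounded coefficients. So $u\circ\psi$ is locally a supremum of functions with
uniformly bounded Hessians, and is locally semiconvex. Let it be differentiable
at $y$, and put $x=\psi(y)$. Approaching $x$ through points where
$\na u=\na f_i$ for a fixed $i$, we find $i$ such that $\na f_i(x)$ is a
subgradient of $u$ at $x$. Then $\na(f_i\circ\psi)(y)$ is a subgradient of
$u\circ\psi$ at $y$, so it is the gradient.

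For (iii) we discard repetitions and assume $f_1'<\dots<f_r'$. The one-sided
derivatives $u'_\pm(y)$ are the one-sided limits of $u'$ at $y$, and
$u'_-\le u'_+$. Hence $u'_\pm(y)=f'_{\iota_\pm(y)}(y)$ with
$\iota_-(y)\le\iota_+(y)$. The index $\iota_+$ equals $\iota_-(y)$ just to the
left of $y$ and $\iota_+(y)$ just to the right. It is therefore
non-decreasing, which gives the splitting. Finally $u-\gamma_l$ decreases
before the $l$-th interval, vanishes on it and increases after it.
\end{proof}

\section{Local and Global Characterization: Reduction to Two Lemmas}\label{s-3}

Our results rest on two lemmas, proved in \S\ref{s-4} and \S\ref{s-5}. The
first turns subharmonicity into a property that survives restriction to
submanifolds.

\begin{Lemma}\label{l-convex}
Let $V_1,\dots,V_r$ be $M$-Lipschitz vector fields in a convex open set
$U\subset\bR^n$. If $u$ is subharmonic in $U$ and
$\na u\in\{V_1,\dots,V_r\}$ a.e., then $u+\frac M2|x|^2$ is convex.
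\end{Lemma}

The second is a finiteness statement in which the Laplacian plays no role.

\begin{Lemma}\label{l-finite}
Let $(D_a;f_{1,a},\dots,f_{r,a})_{a\in A}$ be a definable family, where
$D_a\subset\bR^n$ is open and $f_{i,a}\in C^2(D_a)$. There is a number $N$ such
that, for every $a$, every function in $D_a$ that is admissible for
$(f_{i,a})$ has at most $N$ pieces and is a selection from them.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{th-1}]
By Lemma~\ref{l-convex} every $u\in\cS(U,H)$ is admissible for $H$. On a ball
with closure in $U$ the $H_i$ are definable in $\Ran$, so
Lemma~\ref{l-finite} applies there. Covering $K$ by finitely many such balls
gives (1).

For (2), consider the finitely many pieces $g$ of $u$ in a ball about $p$. The
sets $\Int\{u=g\}$ cover the ball up to a null set. In a smaller ball we may
therefore discard those $g$ for which $p$ is not in the closure of
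$\Int\{u=g\}$. The remaining pieces vanish at $p$, so they are among the $H_i$.
Since $\na H_i\ne\na H_j$ a.e.\ for $i\ne j$, they are exactly the $H_i$ with
$i\in I(p)$.

By (O1) the number of components of
$B(p,\eps)\setminus\bigcup_{i\ne j}\{H_i=H_j\}$ is at most some $m$ for all
small $\eps$. So there are at most $r^m$ selections from the $H_i$ on each small
ball, and hence at most $r^m$ germs.
\end{proof}

Theorem~\ref{th-2} needs one more observation. For $g\in\cG$ and
$\cG'\subset\cG\setminus\{g\}$ let $W(g,\cG')$ be the subset of $U$ where $g>h$
for all $h\in\cG'$.

\begin{Lemma}\label{l-cells}
Let $u$ be a subharmonic selection from a finite set $\cG$ of harmonic
functions in a domain $U$, each of which agrees with $u$ on a non-empty open
set. If all the sets $W(g,\cG')$ are connected, then $u=\max_{g\in\cG}g$.
\end{Lemma}

\begin{proof}
Fix $g\in\cG$ and put $E=\Int\{u=g\}$. Choose $\cG'$ maximal under inclusion
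such that $W=W(g,\cG')$ meets $E$; the empty set is a candidate. Let $T$ be as
in Proposition~\ref{p-walls}. Since $T$ is closed and $\cH^{n-1}(T)=0$, the set
$W\setminus T$ is connected, and it meets $E$.

Suppose that it contains a point $x\in\pa E$. By Proposition~\ref{p-walls} and
unique continuation, $u=\max(g,h)$ near $x$, where $h\ne g$ and $h(x)=g(x)$.
Thus $h\notin\cG'$. But $g>h$ at some points of $E\cap W$ near $x$, which
contradicts maximality.

Hence $W\setminus T\subset E$, and $u=g$ in $W$. In particular $u=g$ in
$W(g,\cG\setminus\{g\})$. As $g$ varies these last sets fill a dense subset of
$U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-2}]
(1) If the $W_{i,J}(0)$ are connected at $p$, apply Theorem~\ref{th-1}(2) and
Lemma~\ref{l-cells} in a small ball about $p$, with
$\cG=\{H_i+u(p)\mid i\in I(p)\}$. If some $W_{i,J}(0)$ is not, then by (O3) its
intersection with a small ball has two components with $p$ in their closures.
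Example~\ref{ex-erase} then gives a solution with $u(p)=0$ and $i\in I(p)$ such
that $u<H_i$ at points arbitrarily near $p$.

(2) Necessity is Example~\ref{ex-erase}. Conversely, by Lemmas~\ref{l-convex}
and~\ref{l-finite} every $u\in\cS(U,H)$ is a selection from the finite set $\cG$
of its pieces. Each $W(g,\cG')$ is empty or a dominance cell, since for each
index only the largest constant in $\cG'$ matters. Now apply
Lemma~\ref{l-cells}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-1}]
We may assume $p=0$, $u(0)=0$ and $I(0)=\{1,\dots,r\}$, and that $u$ is a
selection from the $H_i$. Put $a_i=\na H_i(0)$. We must show that $u\ge H_i$
near $0$ for every $i$.

Let $a_k$ be a vertex. There are a unit vector $e$ and $\kappa>0$ such that
$\pa_e(H_j-H_k)\ge\kappa$ in a ball about $0$ for all $j\ne k$. Thus $u-H_k$ is
non-decreasing in the direction $e$. As $k\in I(0)$, the vector $a_k$ is a
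subgradient of $u$ at $0$, so $u-H_k\ge-C|x|^2$. At the point $-\delta e$ we
have $H_j-H_k\le-\kappa\delta<-C\delta^2$ for $j\neq k$ and small $\delta>0$.
Hence $u=H_k$ near $-\delta e$, and by monotonicity $u\ge H_k$ near $0$.

Let $m$ be the maximum of the $H_k$ over the vertices. Then
$$
u(x)\ge m(x)=\max_{a\in K}a\cdot x+O(|x|^2).
$$
If $a_j$ is interior to $K$, then $H_j\le m$ near $0$. This proves (i).

For (ii) it remains to consider a point $a_j$ inside an edge $F$ of the polygon
$K$. Let $S$ be a thin closed sector around the outer normal of $F$. In a
punctured neighborhood of $0$ we have the following three facts:
\begin{itemize}
\item $H_j<m$ outside the interior of $S$;
\item $H_l<m$ in $S$ whenever $a_l\notin F$;
\item the angular derivative of $H_k-H_l$ has no zero in $S$ whenever
$a_k,a_l\in F$ and $k\ne l$.
\end{itemize}
The set $\Int\{u=H_j\}$ is definable near $0$ and has $0$ in its closure. So it
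meets every small circle about $0$, necessarily inside $S$. On the arc cut out
of such a circle by $S$, the function $u$ is admissible for the $H_k$ with
$a_k\in F$, and it equals $H_j$ on a subarc. By Lemma~\ref{l-basic}(iii),
$u\ge H_j$ on the whole arc. Outside $S$ we have $u\ge m\ge H_j$.
\end{proof}

\section{Proof of Lemma~\ref{l-convex}}\label{s-4}

We say that $\varphi$ {\em touches $u$ from above} at $x$ if $\varphi$ is $C^2$
near $x$ and $u-\varphi$ has a local maximum at $x$. The comparison with cones
used below is familiar from \cite{CEG}, and the test for convexity in the last
step from \cite{ALL}. Recall that $u$ is locally Lipschitz.

\begin{Claim}\label{cl-1}
If $\varphi$ touches $u$ from above at $x$ and $a=\na\varphi(x)$, then $u$ is
differentiable at $x$ with gradient $a$, and $a=V_i(x)$ for some $i$.
\end{Claim}

\begin{proof}
Take $x=0$ and put
\begin{equation}\label{eq-v}
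v(y)=u(y)-u(0)-a\cdot y,\qquad v_t(y)=v(ty)/t .
\end{equation}
Then $v(y)\le C|y|^2$ near $0$. For small $t>0$ the $v_t$ are subharmonic and
uniformly Lipschitz in $B(0,2)$, and they vanish at $0$. Any uniform limit as
$t\to0$ is subharmonic, non-positive and zero at $0$, so it vanishes
identically. Hence $\eps_t=\sup_{B(0,2)}|v_t|\to0$, which is the asserted
differentiability.

Caccioppoli's inequality for the non-negative subharmonic function
$v_t+\eps_t$ gives
$$
\int_{B(0,1)}\min_i|V_i(ty)-a|^2\,dy\le\int_{B(0,1)}|\na v_t|^2\,dy
\le C\eps_t^2 .
$$
Letting $t\to0$ we get $\min_i|V_i(0)-a|=0$.
\end{proof}

\begin{Claim}\label{cl-2}
In the situation of Claim~\ref{cl-1}, for all $y$ near $x$,
$$
u(y)\ge u(x)+a\cdot(y-x)-\tfrac M2|y-x|^2 .
$$
\end{Claim}

\begin{proof}
Keep the notation \eqref{eq-v}. Choose $\lambda>0$ such that
$|V_i(0)-a|>2\lambda$ whenever $V_i(0)\ne a$. For small $t$ the following holds
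on the closed ball $\overline B(0,2t)$:
\begin{equation}\label{eq-gap}
|V_i-a|<\lambda\ \text{ if }V_i(0)=a,\qquad
|V_i-a|>\lambda\ \text{ if }V_i(0)\ne a,\qquad |v|<\lambda t/2 .
\end{equation}
The last inequality uses Claim~\ref{cl-1}.

Fix $y_0\in B(0,t)$ and let $y_1$ maximize $v(y)-\lambda|y-y_0|$ on
$\overline B(0,2t)$. On the boundary this function is less than
$-\lambda t/2<v(y_0)$, so $y_1$ is an interior point. If $y_1\ne y_0$, then
$a\cdot y+\lambda|y-y_0|$ touches $u$ from above at $y_1$. Claim~\ref{cl-1}
then gives $|V_i(y_1)-a|=\lambda$ for some $i$, contrary to \eqref{eq-gap}.
Therefore $y_1=y_0$, that is, $v(y)-v(y_0)\le\lambda|y-y_0|$.

So $v$ is $\lambda$-Lipschitz in $B(0,t)$. By \eqref{eq-gap}, at almost every
point of this ball $\na u$ equals some $V_i$ with $V_i(0)=a$. It follows that
$|\na v(y)|\le M|y|$ a.e. Integrating along almost every ray and using
continuity, we get $|v(y)|\le\frac M2|y|^2$.
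\end{proof}

Suppose now that $w=u+\frac M2|x|^2$ is not convex. Choose orthogonal
coordinates $(s,y)\in\bR\times\bR^{n-1}$, a segment $[0,L]\times\{0\}\subset U$
and an affine function $\ell$ such that $w-\ell$ vanishes at the endpoints and
is positive somewhere on the segment. For small $\delta>0$ the same is true of
$w-\ell-\delta s(L-s)$. Put
$$
\psi_k=\ell+\delta s(L-s)+k|y|^2
$$
and maximize $w-\psi_k$ over a fixed compact cylinder
$[0,L]\times\{|y|\le\rho\}\subset U$. As $k\to\infty$ the maximum points
accumulate only on the open segment. So for large $k$ the function $\psi_k$
touches $w$ from above at an interior point $x$.

Apply Claim~\ref{cl-2} to $\varphi=\psi_k-\frac M2|x|^2$. It shows that near
$x$ the function $w$ lies above an affine function that agrees with it at $x$.
Hence the Hessian of $\psi_k$ at $x$ is positive semidefinite. But
$\pa_s^2\psi_k=-2\delta<0$. This contradiction proves Lemma~\ref{l-convex}.
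\qed

\section{Proof of Lemma~\ref{l-finite}}\label{s-5}

We use induction on $n$, for all definable families at once. The case $n=0$ is
trivial. We drop $a$ from the notation, and call a quantity {\em bounded} if it
has a bound independent of $a$ and of the admissible function $u$.

The idea is to look for new pieces on the hypersurfaces where two known pieces
cross. In one variable this is the method of Eisner and Severance \cite{ES} for
reconstructing a convex polygonal function. The crossing curve of the two
extreme functions is also used in \cite[\S3]{BBB}.

\subsection{Preliminaries}

The set of pieces is countable, since a piece is determined by its index and a
rational ball on which it agrees with $u$. Let $\Omega$ be the open set of
points near which $u$ agrees with a piece. Then $D\setminus\Omega$ is a null
set. Indeed, the boundaries of the sets $\{\na f_i=\na f_j\}$ are null by (O2),
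and by Lemma~\ref{l-basic}(i) every point of differentiability of $u$ outside
these boundaries lies in $\Omega$. By continuity it is thus enough to prove
that the number of pieces is bounded.

Write $x=(x',y)\in\bR^{n-1}\times\bR$ and $\pi(x)=x'$. A piece $g$ is {\em seen
on} a set $S\subset D$ if $\pi(S\cap\{u=g\})$ is not a null set in $\bR^{n-1}$.
For $n=1$ this means that it is non-empty.

\begin{Claim}\label{cl-3}
If $S\subset D$ ranges over a definable family of sets of dimension less than
$n$, then the number of pieces seen on $S$ is bounded.
\end{Claim}

\begin{proof}
By (O1), $S$ is a union of boundedly many sets $\psi(D')$, where
$D'\subset\bR^k$ is open, $k<n$, and $\psi$ is $C^2$. The data
$(D';f_1\circ\psi,\dots,f_r\circ\psi)$ range over finitely many definable
families. By Lemma~\ref{l-basic}(ii) and the induction hypothesis, $u$ is on
$S$ a selection from boundedly many functions $h=f_j+c'$.

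If $g=f_i+c$ is seen on $S$, then for one of these $h$ the definable set
$S\cap\{h-f_i=c\}$ has a projection that is not null. So it has dimension
$n-1$. For given $h$ and $i$, only finitely many $c$ have this property, by
(O2). These finite sets of values form a definable family, so their size is
bounded by (O1).
\end{proof}

\subsection{Finding the Pieces}

For $\eps>0$ consider the compact set
$$
K=\{x\in D\mid |x|\le1/\eps,\ \dist(x,\bR^n\setminus D)\ge\eps\},
$$
and treat $\eps$ as one more parameter. Put
$$
S_0=\pa K\cup\bigcup_{i,j}
\bigl(K\cap\pa\{x\in D\mid\pa_yf_i(x)>\pa_yf_j(x)\}\bigr).
$$
This is a compact definable set of dimension less than $n$. For
$k=0,1,\dots,r$ let $\cF_k$ be the set of pieces seen on at least one of
$S_0,\dots,S_k$, where
$$
S_{k+1}=\bigcup_{g,h\in\cF_k}
\{x\in K\mid g(x)=h(x),\ \pa_yg(x)\ne\pa_yh(x)\}.
$$
If $|\cF_k|$ is bounded, then $S_{k+1}$ depends on $u$ only through boundedly
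many constants. It thus ranges over a definable family, and it has dimension
less than $n$. By Claim~\ref{cl-3} and induction on $k$, the number $|\cF_r|$
is bounded, independently of $\eps$ as well. On letting $\eps\to0$, we see that
Lemma~\ref{l-finite} follows from the next claim.

\begin{Claim}\label{cl-4}
Every piece $g$ that agrees with $u$ on a non-empty open set $O\subset K$
belongs to $\cF_r$.
\end{Claim}

\begin{proof}
By Fubini's theorem and the countability of the set of pieces, almost every
$x'\in\bR^{n-1}$ has the following two properties:
\begin{itemize}
\item[(a)] the line $\pi^{-1}(x')$ meets $D\setminus\Omega$ in a set of length
zero;
\item[(b)] for each $k\le r$, any piece that agrees with $u$ at a point of
$S_k\cap\pi^{-1}(x')$ is seen on $S_k$.
\end{itemize}
Choose $x\in O\setminus S_0$ lying over such an $x'$, and let $I$ be the
component of $\pi^{-1}(x')\setminus S_0$ containing $x$. This is an open
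interval in $K$ with endpoints in $S_0$, on which each $\pa_y(f_i-f_j)$ is
positive, negative or identically zero.

By Lemma~\ref{l-basic}(ii) and (iii), $\overline I$ is the union of $m\le r$
consecutive non-degenerate closed intervals $I_1,\dots,I_m$ with $u=\gamma_l$
on $I_l$. Here $\gamma_1'<\dots<\gamma_m'$ on $I$ and $u=\max_l\gamma_l$. Let
$\cG_l$ be the set of pieces whose restriction to $\overline I$ is $\gamma_l$.
A piece that agrees with $u$ on an open subinterval of $I_l$ belongs to
$\cG_l$, because the signs of the $\pa_y(f_i-f_j)$ are constant. Hence $g$ lies
in some $\cG_l$, and by (a) every $\cG_l$ is non-empty.

Say that $l$ is {\em reached at stage $k$} if $I_l$ meets
$S_0\cup\dots\cup S_k$. By (b) this implies $\cG_l\subset\cF_k$. The indices
$1$ and $m$ are reached at stage $0$. Suppose that some index is not reached at
stage $k<r$. Then there are reached indices $l_1$ and $l_2\ge l_1+2$ with no
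reached index between them. The function $\gamma_{l_2}-\gamma_{l_1}$ is
non-positive at the right end of $I_{l_1}$, is non-negative at the left end of
$I_{l_2}$, and has positive derivative. Both $\gamma_{l_1}$ and $\gamma_{l_2}$
are restrictions of members of $\cF_k$. So $I_{l_1+1}\cup\dots\cup I_{l_2-1}$
contains a point of $S_{k+1}$, and a new index is reached at stage $k+1$.

All indices are therefore reached at stage $r$, and $g\in\cF_r$.
\end{proof}

\section{Algebraic Gradients and Positive Cauchy Transforms}\label{s-6}

\begin{proof}[Proof of Theorem~\ref{th-3}]
Apply analytic cell decomposition (O1) to the family $(X_s)$. Up to a null set,
$\bR^n$ is the union of boundedly many open cells $D$. Over each of them $X_s$
is the union of the disjoint graphs of boundedly many real analytic
semialgebraic vector fields $V_i$. Each $D$ is the image of the cube $(0,1)^n$
under a real analytic semialgebraic diffeomorphism $\psi$. All these data range
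over finitely many semialgebraic families.

By Lemma~\ref{l-convex}, $u$ is locally semiconvex in $D$. By
Lemma~\ref{l-basic}(i), near almost every point of $D$ one has $\na u=V_i$
a.e.\ for a single $i$. Such a $V_i$ is curl-free on an open set, and hence in
$D$ by analyticity. We may therefore discard the fields that are not curl-free;
this is a semialgebraic condition on $s$. Each remaining field has the
potential $f_i$ given by
$$
f_i(\psi(y))=\int_0^1V_i(\psi(y_t))\cdot d\psi_{y_t}(y-y_0)\,dt,
\qquad y_t=y_0+t(y-y_0),
$$
where $y_0$ is the center of the cube. The integrand is semialgebraic in
$(s,y,t)$ and continuous in $t$. By (O4) the $f_i$ form families definable in
$\Rae$.

Lemma~\ref{l-finite} now shows that in $D$ the function $u$ is a selection from
boundedly many distinct real analytic functions $f_i+c$. The set where no two
of them agree has full measure in $D$. By (O1) it has boundedly many
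components, which range over a definable family, and on each of them $u$ equals
one $f_i+c$.

Let $G$ be the union of these components over all $D$. We have shown that
$u|_G$ is determined by $s$, boundedly many constants and a choice from a
bounded finite set. So it lies in a fixed definable family. Since $G$ has full
measure, upper semicontinuity and the sub-mean value inequality give
$$
u(x)=\limsup_{G\ni y\to x}u(y)\quad\text{for every }x\in\bR^n .
$$
Thus $u$ also lies in a fixed definable family.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-2}]
The function
$$
u(z)=\int\bigl(\log|z-\zeta|-\log^+|\zeta|\bigr)\,d\mu(\zeta)
$$
is subharmonic, with $\Delta u=2\pi\mu$ and $2\pa_zu=C_\mu$. Viewed as a
complex number, $\na u=\overline{C_\mu}$. We apply Theorem~\ref{th-3} to the
sets $X_P=\{(z,\xi)\mid P(z,\bar\xi)=0\}$, where $P\not\equiv0$ has degree at
most $d$. The set $\Gamma=\supp\mu$ is the complement of the largest open set
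in which $u$ is harmonic. It therefore lies in a definable family that depends
only on $d$.

Replace $P$ by the product of its distinct irreducible factors that involve
$w$. Let $\Sigma$ be the set of zeros of its leading coefficient and its
discriminant; the size of $\Sigma$ is bounded in terms of $d$. Near a point
outside $\Sigma$ the roots $w_j(z)$ are analytic and distinct, and
Theorem~\ref{th-1} applies with $H_j=\Re\int w_j\,dz$. Hence $\Gamma$ has empty
interior, and $\dim\Gamma\le1$.

By (O1) and (O2), after removal of boundedly many points, including those of
$\Sigma$, the set $\Gamma$ is a disjoint union of boundedly many $C^1$ arcs,
each relatively open in $\Gamma$. Near a point of such an arc $u$ is
continuous, and on the two sides it equals harmonic functions $g_\pm$ with
$2\pa_zg_\pm=w_\pm$. The roots $w_+$ and $w_-$ are different, since otherwise
$u$ would be harmonic across the arc. So the arc is locally the regular level
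curve $g_+=g_-$, and it is real analytic. As in Proposition~\ref{p-walls},
$2\pi\,d\mu=|w_+-w_-|\,ds$ along it.

Finally, $\na u$ is locally bounded away from the zeros of the leading
coefficient, so $\mu$ has no atoms there.
\end{proof}

\section{Examples and Further Problems}\label{s-7}

\subsection{Degenerate Points}

\begin{Ex}
Let $H_1=0$ and $H_2=\Re z^k$ in $\bC$. A selection chooses the larger or the
smaller function in each of $2k$ sectors. By Proposition~\ref{p-walls} it is
subharmonic exactly when the smaller one is never chosen in two adjacent
sectors. By Theorem~\ref{th-1} there are no other normalized germs at $0$.
Their number is thus the Lucas number $L_{2k}=3,7,18,\dots$, and only three of
them are maxima.
\end{Ex}

\begin{Ex}
Case (ii) of Corollary~\ref{c-1} is special to the plane. In $\bR^3$ take
$$
H_{1,2}=\pm x,\qquad H_{3,4}=-y\pm z,\qquad H_5=4z^2-y^2-3x^2 .
$$
The gradients at $0$ are the vertices of a tetrahedron and the midpoint of an
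edge. The set where $H_5$ exceeds the other four functions avoids the plane
$z=0$, and it contains $(0,3t,\pm2t)$ for all $t>0$. Example~\ref{ex-erase}
gives a solution with $I(0)=\{1,\dots,5\}$ that is not a maximum near $0$.
\end{Ex}

\subsection{The Necessity of the Remaining Assumptions}

\begin{Ex}
Analyticity cannot be weakened to smoothness in Theorem~\ref{th-1}. Let
$H_1=x^2$ and $H_2=x^2+e^{-1/x^2}\sin(1/x)$, regarded as functions of the first
coordinate, and let $u'=\max(H_1',H_2')$. Then $u$ is convex near $0$, and it
has infinitely many pieces $H_1+c$ in every neighborhood of $0$.
\end{Ex}

\begin{Ex}
Positivity cannot be dropped in Corollary~\ref{c-2}. Let $E\subset\bC$ be
compact, nowhere dense and of positive area. Choose a bounded sequence of
disjoint open squares $Q_k\subset\bC\setminus E$, with sides parallel to the
axes and of summable lengths, which accumulate at every point of $E$. Put
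$u(z)=\dist(z,\bC\setminus\bigcup_kQ_k)$. Then $\mu=\Delta u/2\pi$ is a finite
signed measure with $C_\mu^5=C_\mu$ a.e., and its support contains $E$.
\end{Ex}

\subsection{Related Questions}

Two points are left open by our proofs.

\begin{Prob}
The number $N(d)$ in Corollary~\ref{c-2} comes from o-minimality and is not
explicit. Can it be taken polynomial in $d$?
\end{Prob}

\begin{Prob}
The condition in Theorem~\ref{th-2}(2) is necessary in every domain. By
Lemma~\ref{l-cells} it is also sufficient in every domain for those $u$ that
have finitely many pieces. Is it sufficient for all $u$ when $U$ is a simply
connected plane domain and the data are not definable?
\end{Prob}

\section*{Appendix. Facts on Definable Sets}

The semialgebraic sets form an o-minimal structure. So do $\Ran$, obtained by
adjoining the restrictions to compact cubes of functions real analytic near
those cubes, and $\Rae$, obtained by adjoining $\exp$ as well. A {\em definable
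family} is the family of fibres of a definable set. Functions are identified
with their graphs, and the value $-\infty$ is allowed on a definable set. For
(O1)--(O3) see \cite{vdD,vdDM}, and \cite{BCR} for the semialgebraic case.

\begin{itemize}
\item[(O1)] Every definable set is a finite disjoint union of $C^2$ cells,
which may be chosen compatibly with the projections onto the first
coordinates. A cell of dimension $k$ is the image of $(0,1)^k$ under a
definable $C^2$ embedding. For the members of a definable family, the number of
cells is bounded, and the cells and embeddings range over finitely many
definable families. In particular the number of connected components is
bounded, the components range over a definable family, and the finite members
have bounded size. For semialgebraic sets and in $\Ran$, cells and embeddings
may be taken real analytic.
\item[(O2)] A definable subset of $\bR^n$ has dimension less than $n$ if and
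only if it has empty interior, and if and only if it is a null set. If its
dimension is less than $n-1$, it is $\cH^{n-1}$-null. For definable
$X\neq\emptyset$ in $\bR^n$ one has $\dim\pa X<n$ and
$\dim(\overline X\setminus X)<\dim X$. Projections do not increase dimension.
In a definable family, the parameters for which the member has a given
dimension form a definable set. A definable function $X\to\bR$ has only
finitely many fibres of dimension $\dim X$.
\item[(O3)] Let $W$ be definable and $p\notin W$. For small $\eps$ the number
of components of $W\cap B(p,\eps)$ does not depend on $\eps$, and each
component has $p$ in its closure.
\item[(O4)] If $F(s,t)$ is semialgebraic and is integrable in $t\in[0,1]$ for
each $s$, then $s\mapsto\int_0^1F(s,t)\,dt$ is definable in $\Rae$. This is a
special case of a theorem of Comte, Lion and Rolin \cite{CLR}; see also
\cite{CM}.
\end{itemize}

\end{document}
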